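\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm,centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\rmd}{\,\mathrm{d}}

\begin{document}

\title{Transition densities of subordinators via the size-bias equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp two-sided estimates of Grzywny, Le\.zaj and Trojan for the transition density of a subordinator. The Laplace exponent is assumed to satisfy lower and upper scaling conditions with indices in $(0,1)$, and the L\'evy density to be almost monotone. Apart from one bound on the modulus of a characteristic function, the estimates are read off from a convolution equation for the density. The proof covers both global scaling and scaling at infinity.
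\end{abstract}

\maketitle

\section{Introduction}

The distribution of a subordinator is rarely explicit, and estimates for it have a long history. Hawkes \cite{Hawkes} studied the lower tail in the stable case. Jain and Pruitt \cite{JP} treated general subordinators by an exponential change of measure, and Doney and Rivero \cite{DR} obtained local estimates in the Feller class. Such results matter because they transfer to heat kernels of subordinate Markov processes and to fundamental solutions of time fractional equations, see \cite{CKKW,GLT}.

The subject of this article is the following theorem of Grzywny, Le\.zaj and Trojan \cite[Theorem A]{GLT}.

\begin{maintheorem}\label{thm:A}
Let $\bfT=(T_t\colon t\geq 0)$ be a nonzero subordinator whose L\'evy measure has an almost monotone density, and let $\phi$ be its Laplace exponent. Assume that on $(0,\infty)$ the function $u^{-\alpha}\phi(u)$ is almost increasing and $u^{-\beta}\phi(u)$ is almost decreasing, where $0<\alpha\leq\beta<1$. Then $T_t$ has a continuous density $p(t,\cdot)$, and for all $t,x>0$,
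\begin{equation}\label{eq:main}
p(t,x)\approx
\begin{cases}
\big(t(-\phi''(w))\big)^{-1/2}\exp\big\{-t\big(\phi(w)-w\phi'(w)\big)\big\}
 &\text{if } x\phi^{-1}(1/t)\leq 1,\\[2pt]
tx^{-1}\phi(1/x) &\text{if } x\phi^{-1}(1/t)>1,
\end{cases}
\end{equation}
where $w=(\phi')^{-1}(x/t)$.
\end{maintheorem}

We prove it in the more general form of Theorem \ref{thm:local}, where scaling is required only at infinity. This also recovers \cite[Theorem 4.17]{GLT}, without the restriction on $t$ made there. The results of \cite{GLT} under lower scaling alone are neither used nor reproved.

The original proof distinguishes three ranges of $x$. For small $x$ it uses a saddle point asymptotic formula. In the intermediate range the lower bound comes from a compactness argument, following Picard \cite{Picard}, which requires identifying the supports of weak limits of infinitely divisible laws. For large $x$ it combines that lower bound with a decomposition of the process, and it imports an upper bound for general L\'evy processes. Chen, Kim, Kumagai and Wang \cite{CKKW} obtained related estimates for self-decomposable laws, with different constants in the exponents of the two bounds. Cho and Kim \cite{CK} covered a wider class of L\'evy densities; under the present hypotheses their estimate for small $x$ rests on the asymptotic formula of \cite{GLT}.

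Our proof needs no asymptotic formula, compactness argument or decomposition, and it has no intermediate range. It is based on the equation
\begin{equation}\label{eq:conv}
x\,p(t,x)=t\int_0^x s\nu(s)\,p(t,x-s)\rmd s,\qquad t,x>0,
\end{equation}
where $\nu(s)$ is the L\'evy density. In the second case of \eqref{eq:main}, the lower bound is almost immediate from \eqref{eq:conv}, and the upper bound follows by evaluating \eqref{eq:conv} at a maximum point of $y\mapsto yp(t,y)$. In the first case we tilt the law of $T_t$ so that its mean is $x$. The difficulty is then to bound the tilted density from below at its mean. One integration of \eqref{eq:conv} shows that this value controls the mean absolute deviation, and H\"older's inequality bounds the latter from below.

The tools themselves are classical. Equation \eqref{eq:conv} is Steutel's size-bias equation, see \cite[Section 51]{Sato} and \cite{AGK}. Its integrated form \eqref{eq:moivre} is an instance of the zero-bias identity \cite{GR} for infinitely divisible laws \cite{AH}, and a relative of de Moivre's formula for the mean absolute deviation \cite{DZ}. Our use of H\"older's inequality is the fourth moment method \cite{Berger}. Section \ref{sec:bernstein} adapts a standard argument, see \cite[Lemma 13]{BGR} and \cite[Proposition 4.15]{GLT}, and the bound on the characteristic function in Lemma \ref{lem:sup} is essentially \cite[Lemma 3.1]{GLT}. What we have not found elsewhere is the derivation of \eqref{eq:main} from \eqref{eq:conv}, in particular Propositions \ref{prop:upper} and \ref{prop:mean}. Everything we need is proved below.

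Section \ref{sec:prelim} lists the assumptions and their consequences for $\phi$ and $\nu$. In Section \ref{sec:exist} we construct the density and verify \eqref{eq:conv}. The estimates are proved in Section \ref{sec:est}, and Section \ref{sec:app} applies them to the Green function.

\subsection*{Notation}
We write $f\lesssim g$, or $g\gtrsim f$, if $f\leq Cg$ in the indicated range, and $f\approx g$ if $f\lesssim g\lesssim f$. All constants depend only on the numbers $\alpha$, $\beta$ and $C_0$ in \eqref{eq:S} and \eqref{eq:M} below. The symbols $\wedge$ and $\vee$ denote minimum and maximum, and $a/0=\infty$ for $a>0$.

\section{Preliminaries}\label{sec:prelim}

Let $\bfT$ be a nonzero subordinator with drift $b\geq0$ and L\'evy measure $\nu(\mathrm{d}s)=\nu(s)\rmd s$. Thus
\[
\EE e^{-uT_t}=e^{-t\phi(u)},\qquad
\phi(u)=bu+\int_0^\infty(1-e^{-us})\nu(s)\rmd s .
\]
Throughout the article we assume that, for some $0<\alpha\leq\beta<1$, $C_0\geq1$ and $x_0\geq0$,
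\begin{align}
C_0^{-1}\lambda^\alpha\phi(u)\leq\phi(\lambda u)&\leq C_0\lambda^\beta\phi(u),
 &&\lambda\geq1,\ u>x_0,\label{eq:S}\\
\nu(r)&\leq C_0\nu(s), &&0<s\leq r.\label{eq:M}
\end{align}
For $x_0=0$ these are exactly the hypotheses of Theorem \ref{thm:A}. Indeed, a nonzero L\'evy density cannot be almost increasing, since it is integrable at infinity.

By \eqref{eq:S}, $b=0$ and $\phi$ is an increasing bijection of $[0,\infty)$. The derivative $\phi'$ is continuous and decreases strictly to $0$. It is the Laplace transform of the function
\[
k(s)=s\nu(s),\qquad s>0.
\]

\subsection{Bernstein functions}\label{sec:bernstein}
By concavity, $\phi(\lambda u)\leq\lambda\phi(u)$ for $\lambda\geq1$ and $u>0$. For $z\geq0$ and $n\geq1$ we have $\frac12(1\wedge z)\leq1-e^{-z}\leq1\wedge z$ and $z^ne^{-z}\leq n!(1-e^{-z})$. Hence, for all $u>0$,
\begin{gather}
\phi(u)\leq\int_0^\infty(1\wedge us)\nu(s)\rmd s\leq2\phi(u),\label{eq:min}\\
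u^n|\phi^{(n)}(u)|=\int_0^\infty(us)^ne^{-us}\nu(s)\rmd s\leq n!\,\phi(u).\label{eq:der}
\end{gather}
The scaling condition forces a fixed part of $\phi(u)$ to come from jumps of size about $1/u$.

\begin{lemma}\label{lem:mass}
There is a constant $\delta\in(0,1)$ such that $\nu\big([\delta/u,1/u]\big)\geq\frac12\phi(u)$ for all $u>x_0$.
\end{lemma}

\begin{proof}
Choose $\epsilon\in(0,1)$ with $2C_0(\epsilon^{1-\beta}+\epsilon^\alpha)\leq\frac12$, and put $\delta=\epsilon^2$ and $v=u/\epsilon$. For $s<\delta/u$ we have $1\wedge vs=\epsilon(1\wedge vs/\epsilon)$, and for $s>1/u$ we have $1\wedge vs=1\wedge us$. Therefore, by \eqref{eq:min} and \eqref{eq:S},
\begin{align*}
\phi(v)&\leq2\epsilon\phi(v/\epsilon)+\nu\big([\delta/u,1/u]\big)+2\phi(u)\\
&\leq2C_0(\epsilon^{1-\beta}+\epsilon^\alpha)\phi(v)+\nu\big([\delta/u,1/u]\big).
\end{align*}
Thus $\nu([\delta/u,1/u])\geq\frac12\phi(v)\geq\frac12\phi(u)$.
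\end{proof}

The constant $\delta$ is fixed from now on.

\begin{corollary}
We have
\begin{align}
&u\phi'(u)\approx u^2(-\phi''(u))\approx\phi(u), &&u>x_0,\label{eq:comp}\\
&k(s)\lesssim\phi(1/s), &&s>0,\label{eq:kup}\\
&k(s)\gtrsim\phi(1/s), &&0<s<\delta/x_0.\label{eq:klow}
\end{align}
\end{corollary}

\begin{proof}
The upper bounds in \eqref{eq:comp} are contained in \eqref{eq:der}. The lower bounds follow from Lemma \ref{lem:mass} by restricting the integral in \eqref{eq:der} to $[\delta/u,1/u]$. Next, \eqref{eq:M} and \eqref{eq:min} give
\[
\frac{k(s)}{2C_0}\leq\int_0^s\frac rs\,\nu(r)\rmd r\leq2\phi(1/s).
\]
Finally, if $s<\delta/x_0$, then \eqref{eq:M} and Lemma \ref{lem:mass} with $u=\delta/s$ give
\[
C_0\delta^{-1}k(s)\geq\nu\big([s,s/\delta]\big)\geq\tfrac12\phi(\delta/s)\geq\tfrac12\delta\phi(1/s).\qedhere
\]
\end{proof}

\section{Existence of densities}\label{sec:exist}

Given $t>0$ and $w>x_0$, set $N=t\phi(w)$, and let $Z$ be a random variable with the tilted law $e^{N-wy}\,\PP(T_t\in\mathrm{d}y)$. For complex $\lambda$ with $\operatorname{Re}\lambda>-w$,
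\begin{equation}\label{eq:tilt}
\EE e^{-\lambda Z}=\exp\big\{-t\big(\phi(w+\lambda)-\phi(w)\big)\big\}.
\end{equation}
In particular, the $n$-th cumulant of $Z$ is $t|\phi^{(n)}(w)|$.

\begin{lemma}\label{lem:sup}
For every $t>0$, the variable $T_t$ has a density $p(t,\cdot)$ which is continuous on $\RR$. For every $w>x_0$, the density $q(y)=e^{N-wy}p(t,y)$ of $Z$ satisfies
\[
\sup_{y\in\RR}q(y)\lesssim w\big(N^{-1/2}+N^{-1/\alpha}\big).
\]
\end{lemma}

\begin{proof}
Let $\xi\in\RR$ and $u=w\vee|\xi|$. For $s\in[\delta/u,1/u]$ both $ws$ and $|\xi|s$ are at most $1$, so $(1-\cos\xi s)e^{-ws}\gtrsim(\xi/u)^2$. By \eqref{eq:tilt}, Lemma \ref{lem:mass} and \eqref{eq:S},
\[
-\log\big|\EE e^{i\xi Z}\big|=t\int_0^\infty(1-\cos\xi s)e^{-ws}\nu(s)\rmd s
\gtrsim t(\xi/u)^2\phi(u)\gtrsim N\big(|\xi/w|^2\wedge|\xi/w|^\alpha\big).
\]
Hence, for some constant $c>0$,
\[
\int_\RR\big|\EE e^{i\xi Z}\big|\rmd\xi\leq2w\int_0^\infty\big(e^{-cNv^2}+e^{-cNv^\alpha}\big)\rmd v
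\lesssim w\big(N^{-1/2}+N^{-1/\alpha}\big).
\]
By Fourier inversion, $Z$ has a continuous density $q$ with the stated bound. Then $e^{wy-N}q(y)$ is a continuous density of $T_t$.
\end{proof}

\begin{lemma}
Equation \eqref{eq:conv} holds for all $t,x>0$.
\end{lemma}

\begin{proof}
As functions of $x$, both sides have the Laplace transform $t\phi'e^{-t\phi}$. Both are continuous, because $k$ is integrable on bounded intervals and $p(t,\cdot)$ is continuous on $\RR$ and vanishes on $(-\infty,0]$.
\end{proof}

\section{Estimates on the density}\label{sec:est}

\subsection{Estimates from above}
Lemma \ref{lem:sup} will give the upper bound in the first case of \eqref{eq:main}. The next proposition gives it in the second.

\begin{proposition}\label{prop:upper}
If $t>0$ and $0<x<1/x_0$, then $p(t,x)\lesssim tx^{-1}\phi(1/x)$.
\end{proposition}

\begin{proof}
Put $F(y)=yp(t,y)$ and $F^*(y)=\max_{[0,y]}F$. We apply \eqref{eq:conv} at a point $y>0$ and split the integral at $y/2$. For $s\leq y/2$ we have $p(t,y-s)\leq2F^*(y)/y$, and $\int_0^yk(s)\rmd s\leq2y\phi(1/y)$ by \eqref{eq:min}. For $s>y/2$ we have $k(s)\lesssim\phi(2/y)\leq2\phi(1/y)$ by \eqref{eq:kup}, and $p(t,\cdot)$ integrates to $1$. Thus there is a constant $C_1$ such that
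\begin{equation}\label{eq:absorb}
F(y)\leq C_1t\phi(1/y)\big(1+F^*(y)\big),\qquad y>0.
\end{equation}
It is therefore enough to show that $F^*(x)\lesssim1$.

Choose $y\in(0,x]$ with $F(y)=F^*(x)$, so that also $F^*(y)=F(y)$. If $C_1t\phi(1/y)\leq\frac12$, then \eqref{eq:absorb} yields $F(y)\leq1$. Otherwise we apply Lemma \ref{lem:sup} with $w=1/y>x_0$. Then $N>1/(2C_1)$, and hence $F(y)=e^{1-N}q(y)/w\lesssim1$.
\end{proof}

\subsection{Estimates from below}
We start with the second case of \eqref{eq:main}.

\begin{proposition}\label{prop:lower}
If $0<x<\delta/x_0$ and $0<t\phi(1/x)\leq1$, then $p(t,x)\gtrsim tx^{-1}\phi(1/x)$.
\end{proposition}

\begin{proof}
By \eqref{eq:klow}, $k(s)\gtrsim\phi(1/x)$ for $0<s\leq x$, so \eqref{eq:conv} gives
\[
xp(t,x)\gtrsim t\phi(1/x)\,\PP(T_t\leq x).
\]
Fix a constant $\lambda\geq1$ with $C_0\lambda^\beta\leq\lambda/2$. Then $t\phi(\lambda/x)\leq\lambda/2$ by \eqref{eq:S}, and so
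\[
\PP(T_t\leq x)\geq\EE e^{-\lambda T_t/x}-e^{-\lambda}\geq e^{-\lambda/2}-e^{-\lambda}>0.\qedhere
\]
\end{proof}

For the first case we estimate the tilted density at its mean. The symbols $N$, $Z$ and $q$ are as in Section \ref{sec:exist}.

\begin{proposition}\label{prop:mean}
Let $t>0$ and $w>x_0$, and suppose that $x=t\phi'(w)$ satisfies $x<\delta/x_0$. Then
\[
q(x)\gtrsim w(1+N)^{-1/2}.
\]
\end{proposition}

\begin{proof}
Put $\kappa(s)=tk(s)e^{-ws}$, so that $\int_0^\infty\kappa(s)\rmd s=x=\EE Z$. Equation \eqref{eq:conv} at the point $y$, multiplied by $e^{N-wy}$, reads
\begin{equation}\label{eq:convq}
yq(y)=\int_0^y\kappa(y-z)q(z)\rmd z .
\end{equation}
Integrating over $y\in(0,x)$, we get
\[
\int_0^xyq(y)\rmd y=\int_0^x\bigg(x-\int_{x-z}^\infty\kappa(r)\rmd r\bigg)q(z)\rmd z .
\]
Since $x$ is the mean of $Z$, it follows that
\begin{equation}\label{eq:moivre}
\tfrac12\EE|Z-x|=\int_0^x(x-z)q(z)\rmd z=\int_0^x\bigg(\int_{x-z}^\infty\kappa(r)\rmd r\bigg)q(z)\rmd z .
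\end{equation}
If $0<s<x$ and $r\geq s$, then $k(r)\lesssim\phi(1/s)\lesssim k(s)$ by \eqref{eq:kup} and \eqref{eq:klow}. Therefore $\int_s^\infty\kappa(r)\rmd r\lesssim\kappa(s)/w$. Inserting this in \eqref{eq:moivre} and using \eqref{eq:convq} with $y=x$, we obtain
\begin{equation}\label{eq:key}
w\,\EE|Z-x|\lesssim xq(x).
\end{equation}

The central moments of $Z$ are given by its cumulants. By \eqref{eq:comp} and \eqref{eq:der},
\begin{align*}
\EE(Z-x)^2&=t(-\phi''(w))\approx Nw^{-2},\\
\EE(Z-x)^4&=3\big(t\phi''(w)\big)^2+t|\phi^{(4)}(w)|\lesssim(N^2+N)w^{-4}.
\end{align*}
Hence, by H\"older's inequality,
\[
w\,\EE|Z-x|\geq w\,\frac{\big(\EE(Z-x)^2\big)^{3/2}}{\big(\EE(Z-x)^4\big)^{1/2}}\gtrsim\frac{N}{\sqrt{1+N}} .
\]
As $x\leq N/w$ by \eqref{eq:der}, the assertion follows from \eqref{eq:key}.
\end{proof}

\subsection{Sharp two-sided estimates}
Theorem \ref{thm:A} is the case $x_0=0$ of the following result.

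\begin{theorem}\label{thm:local}
Assume \eqref{eq:S} and \eqref{eq:M}. Then $T_t$ has a continuous density for every $t>0$, and there is a constant $\gamma>0$ such that \eqref{eq:main} holds for all $t>0$ and $0<x<\gamma/x_0$.
\end{theorem}

\begin{proof}
The density exists by Lemma \ref{lem:sup}. By \eqref{eq:comp}, there is $c_1>0$ such that $u\phi'(u)\geq c_1\phi(u)$ for $u>x_0$. Choose $\gamma\in(0,\delta]$ with $c_1\gamma^{\beta-1}\geq C_0$, and let $0<x<\gamma/x_0$.

The second case of \eqref{eq:main} means that $t\phi(1/x)<1$. It is covered by Propositions \ref{prop:upper} and \ref{prop:lower}.

In the first case $t\phi(1/x)\geq1$. Since $\gamma/x>x_0$, the upper bound in \eqref{eq:S} gives
\[
\phi'(\gamma/x)\geq c_1\gamma^{-1}x\phi(\gamma/x)\geq c_1C_0^{-1}\gamma^{\beta-1}x\phi(1/x)\geq x/t .
\]
Hence $w=(\phi')^{-1}(x/t)$ is well defined, $w\geq\gamma/x>x_0$, and
\[
N=t\phi(w)\geq t\phi(\gamma/x)\geq\gamma t\phi(1/x)\geq\gamma .
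\]
With $N$ bounded below, Lemma \ref{lem:sup} and Proposition \ref{prop:mean} give $q(x)\approx wN^{-1/2}$. By \eqref{eq:comp}, this is comparable to $(t(-\phi''(w)))^{-1/2}$. It remains to note that
\[
p(t,x)=e^{wx-N}q(x)=\exp\big\{-t\big(\phi(w)-w\phi'(w)\big)\big\}\,q(x).\qedhere
\]
\end{proof}

\section{Applications}\label{sec:app}

The estimate of the Green function $G(x)=\int_0^\infty p(t,x)\rmd t$ that accompanies Theorem A in \cite{GLT} is also a quick consequence of the bounds above.

\begin{corollary}
Assume \eqref{eq:S} and \eqref{eq:M}. Then $G(x)\approx\big(x\phi(1/x)\big)^{-1}$ for $0<x<\delta/x_0$.
\end{corollary}

\begin{proof}
Put $\tau=1/\phi(1/x)$. Propositions \ref{prop:upper} and \ref{prop:lower} give $\int_0^\tau p(t,x)\rmd t\approx\tau/x$. For $t>\tau$, Lemma \ref{lem:sup} with $w=1/x$ gives $p(t,x)\lesssim x^{-1}e^{-t/\tau}$, so $\int_\tau^\infty p(t,x)\rmd t\lesssim\tau/x$.
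\end{proof}

\end{document}
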